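\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\CT}{[\mathfrak{C}_T]}
\newcommand{\dec}{{\rm dec}}
\newcommand{\dom}{{\rm dom}}

\title[Errors, Advice and Teams]{Errors, Advice and Teams:\\ Sharp Characterizations of Learnable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higuchi and Kihara matched the learnability classes of functions on Baire space with classes of piecewise computable functions. We sharpen this correspondence for finitely many errors, finitely many programs, and finite teams.
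First, we show that a learnable function which is computed by $k$ programs is learnable with $k$ errors, at no cost in mind changes.
Second, we show that an arbitrary partial function on Baire space splits into $k$ continuous functions if and only if it has no flag of discontinuities with $k+1$ levels.
Finally, we extend the Jayne--Rogers theorem to teams. Suppose that $f$ has analytic graph, and that the preimages of any $k+1$ disjoint $F_\sigma$ sets can be enlarged to $F_\sigma$ sets with no common point in the domain. Then $f$ is a union of
$\min\{k(k+1)/2,\ \lfloor (k+3)^2/4\rfloor-2\}$
piecewise continuous functions. This number is optimal for every $k$.
\end{abstract}

\maketitle

\section{Summary}

\subsection{Introduction}

Consider two functions on binary sequences. The first tells whether a sequence is eventually zero. No learner identifies it in the limit, but one of two constant programs is always right. The second counts the ones in an eventually zero sequence. It is identified in the limit, but no finite list of programs suffices for it. Thus revising a hypothesis and receiving finite advice are different resources.

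Higuchi and Kihara \cite{HK} measured such functions by three parameters: the size of a team of learners, the number of mind changes, and the number of distinct hypotheses, called \emph{errors}. They found seven classes closed under composition. Their characterization theorem \cite[Theorem 26]{HK} identifies each of these with a class of piecewise computable functions.

That theorem does not say how the error bound interacts with the other parameters. Moreover, for finitely many programs and for teams it speaks of partitions into arbitrary sets, and so it gives no test for whether a decomposition exists.

For a single learner, working relative to an oracle, such tests are known. The number of mind changes is Hertling's level of discontinuity (see de Brecht \cite{dB}). By the theorem of Jayne and Rogers \cite{JR}, a function on an analytic set is learnable exactly when preimages of $F_\sigma$ sets are relatively $F_\sigma$. Pauly and de Brecht \cite{PdB} effectivized this theorem, and higher Borel levels were studied in \cite{Sem,Kih,GKN}. The Jayne--Rogers theorem and these extensions concern countable decompositions into Borel pieces.

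For the least number of continuous pieces, the level of discontinuity is an upper bound \cite{Pau,Zie}. Ostrovsky \cite{Ost} bounded this number when preimages of open sets are locally closed, and Ziegler \cite{Zie} introduced flags to obtain lower bounds. We know of no earlier exact criterion, and of no Jayne--Rogers theorem for teams. Our objective is to supply both, with optimal constants.

\subsection{Results}

In Section 2 we prove, with no oracle and for arbitrary domains, that
\[\CT^1_{\beta|k}=\CT^1_\beta\cap\CT^k_1 .\]
Hence learnability with bounded errors is exactly the intersection of the two incomparable classes in the diagram of \cite{HK}. It also follows that the characterization theorem extends to every triple of parameters (Corollary \ref{cor:all}).

In Section 3 we show that the following are equivalent for every partial function $f$ on $\nn^\nn$ (Theorem \ref{thm:advice}).
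\begin{itemize}
\item $f$ is a union of $k$ continuous functions.
\item $f$ has no flag of discontinuities with $k+1$ levels.
\item The projections of any $k+1$ disjoint open subsets of the graph of $f$ can be enlarged to open sets with no common point in $\dom(f)$.
\end{itemize}
This gives the converse of Ziegler's lower bound on Baire space. Together with Section 2, it determines the least number of errors for every learnable function, relative to an oracle.

In Sections 4 and 5 we turn to teams. Say that $f$ has \emph{$F_\sigma$-order at most $k$} if the preimages of any $k+1$ pairwise disjoint $F_\sigma$ sets can be enlarged to $F_\sigma$ sets with no common point in $\dom(f)$. Put
\[\theta(k)=\min\left\{\frac{k(k+1)}2,\ \left\lfloor\frac{(k+3)^2}4\right\rfloor-2\right\},\]
so that $\theta(1),\theta(2),\ldots=1,3,6,10,14,18,23,\ldots$. For functions with analytic graph, and learning relative to an oracle, we prove
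\[\text{team of $k$}\ \Longrightarrow\ \text{$F_\sigma$-order at most $k$}\ \Longrightarrow\ \text{team of $\theta(k)$}.\]
The case $k=1$ is the Jayne--Rogers theorem for separable spaces. One might expect the first implication to reverse for all $k$. It does not: for every $k$, the number $\theta(k)$ cannot be lowered (Theorem \ref{thm:lower}).

The results of Sections 3--5 are topological, and we do not claim oracle-free versions of them. Some definability hypothesis is needed in Section 4. Indeed, under Martin's axiom there is a function of $F_\sigma$-order $1$ between separable metrizable spaces which is not piecewise continuous \cite{BB}.

\subsection{Notations and Conventions}

Throughout, $k\geq1$ is finite. For a string $\sigma$, we write $[\sigma]$ for the set of its infinite extensions and $\sigma^-$ for its immediate predecessor. The finite output $\Phi_e(\sigma)$ of the $e$-th Turing functional is monotone in $\sigma$.

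A \emph{learner} is a computable map $\Psi:\nn^{<\nn}\to\nn$. It \emph{identifies $f$ at $x$} if $e=\lim_s\Psi(x\res s)$ exists and $\Phi_e(x)=f(x)$. Let $1\leq\alpha,\beta,\gamma\leq\omega$. As in \cite{HK}, a partial function $f$ on $\nn^\nn$ is \emph{$(\alpha,\beta|\gamma)$-computable} if there are $\alpha$ learners such that, at each $x\in\dom(f)$, one of them identifies $f$ with fewer than $\beta$ mind changes and at most $\gamma$ distinct hypotheses. The class of these functions is $\CT^\alpha_{\beta|\gamma}$, and $\gamma=\omega$ is omitted.

We write $\dec^\gamma[\Lambda]$ for the functions which are uniformly computable on the pieces of a uniformly $\Lambda$ partition into $\gamma$ sets, and $\dec^\gamma[-]$ if the pieces are arbitrary. We write $\dec^\beta_{\rm d}[\Pi^0_1]$ if the pieces are the successive differences of a uniform increasing sequence of $\beta$ many $\Pi^0_1$ sets. From \cite[Theorem 26]{HK} we use
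\begin{equation}\label{eq:HK}
\begin{gathered}
\CT^1_\beta=\dec^\beta_{\rm d}[\Pi^0_1],\qquad \CT^1_\omega=\dec^\omega[\Pi^0_1],\\
\CT^1_{\omega|k}=\dec^k[\Delta^0_2],\qquad \CT^\gamma_1=\dec^\gamma[-].
\end{gathered}
\end{equation}

A function $f$ is \emph{piecewise continuous on $A$} if $A$ is covered by countably many closed sets $F$ with $f\res(A\cap F)$ continuous. When $f$ is understood, $A$ is \emph{$n$-learnable} if it is a union of $n$ sets on each of which $f$ is piecewise continuous. Only the empty set is $0$-learnable. On Baire space, \eqref{eq:HK} shows that $\dom(f)$ is $n$-learnable if and only if $f$ is $(n,\omega)$-computable relative to some oracle. For descriptive set theory, see Kechris \cite{Kec}.

\section{Learnability with Bounded Errors}

A learner may try infinitely many programs even when $k$ programs suffice. The difficulty is that it cannot tell which of the $k$ programs agrees with its hypothesis. We therefore build $k$ new programs, and allow them to exchange the old programs which they follow.

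\begin{theorem}\label{thm:errors}
$\CT^1_{\beta|k}=\CT^1_\beta\cap\CT^k_1$ for every $1\leq\beta\leq\omega$.
\end{theorem}

\begin{proof}
Given a learner with at most $k$ hypotheses, let the $i$-th program wait for the $i$-th distinct hypothesis and run it. This proves the inclusion from left to right.

Conversely, let $\Psi$ identify $f$ with fewer than $\beta$ mind changes. Let $\Gamma_0,\dots,\Gamma_{k-1}$ be functionals one of which computes $f(x)$ at each $x\in\dom(f)$. Put $\psi(\sigma)=\Phi_{\Psi(\sigma)}(\sigma)$. By recursion on $\sigma$ we define strings $h_i(\sigma)$, $i<k$, which are initially empty and increase with $\sigma$. We maintain the following condition:
\begin{equation}\label{eq:match}
h_i(\sigma)\subseteq\Gamma_{\pi(i)}(\sigma)\text{ for all $i<k$, for some permutation $\pi$ of $k$.}
\end{equation}

A \emph{phase} is a maximal interval of stages on which $\Psi$ is constant. In the first phase, the index $0$ is \emph{active}. In each later phase, we first wait until $\psi(\sigma)$ is at least as long as every $h_i$ and extends some $h_i$. We then activate the least $i$ for which $h_i$ is longest among those extended by $\psi(\sigma)$. For the rest of the phase, we append to $h_i$ the next symbol of $\psi(\sigma)$ whenever there is one and \eqref{eq:match} is preserved. No other changes are made.

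Each $h_i$ is a Turing functional. The new learner conjectures the one most recently activated. It has at most $k$ hypotheses, and it changes its mind at most once in each phase after the first.

Fix $x\in\dom(f)$, and choose $j$ with $\Gamma_j(x)=f(x)$. In the last phase, $\psi(x\res s)$ increases to $f(x)$. By \eqref{eq:match}, some $h_i$ is an initial segment of $f(x)$. So an index $i$ is eventually activated, and from then on $h_i$ is longest among those strings $h_{i'}$ which are initial segments of $f(x)$.

Suppose that $h_i$ stops growing at $\tau$, and let $\tau'=f(x)\res(|\tau|+1)$. At a late stage $\sigma$, both $\psi(\sigma)$ and $\Gamma_j(\sigma)$ extend $\tau'$. Take $\pi$ as in \eqref{eq:match}, and let $i'=\pi^{-1}(j)$. Then $h_{i'}\subset f(x)$, and hence $h_{i'}\subseteq\tau\subseteq\Gamma_{\pi(i)}(\sigma)$. After exchanging $\pi(i)$ and $\pi(i')$, condition \eqref{eq:match} holds with $\tau'$ in place of $\tau$. So $h_i$ is extended, a contradiction. Therefore $h_i$ computes $f(x)$.
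\end{proof}

\begin{cor}\label{cor:all}
For all $1\leq\alpha,\beta,\gamma\leq\omega$, a function $f$ is $(\alpha,\beta|\gamma)$-computable if and only if $\dom(f)$ is a union of $\alpha$ sets on each of which $f$ belongs to $\dec^\beta_{\rm d}[\Pi^0_1]\cap\dec^\gamma[-]$. Moreover,
\[\dec^k[\Delta^0_2]=\dec^\omega[\Pi^0_1]\cap\dec^k[-].\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:errors} and \eqref{eq:HK} to each member of the team. For $\gamma=\omega$, note that $\CT^1_\beta\subseteq\CT^\omega_1$.
\end{proof}

\section{Finitely Many Continuous Pieces}

\subsection{Separation of Preimages}

The following notion is modeled on Novikov's multiple separation.

\begin{definition}
Let $X,Y$ be metrizable, and let $\Lambda$ be the class of open sets or the class of $F_\sigma$ sets. A function $f:\subseteq X\to Y$ has \emph{$\Lambda$-order at most $k$} if, for all pairwise disjoint $\Lambda$ sets $V_0,\dots,V_k\subseteq Y$, there are $\Lambda$ sets $S_c\supseteq f^{-1}[V_c]$ in $X$ with $\dom(f)\cap S_0\cap\dots\cap S_k=\emptyset$.
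\end{definition}

Note that $f$ has $F_\sigma$-order at most $1$ if and only if preimages of $F_\sigma$ sets are $F_\sigma$ in $\dom(f)$.

\begin{prop}\label{prop:easy}
\begin{enumerate}
\item If $f:\subseteq\nn^\nn\to Y$ is a union of $k$ continuous functions, then it has open order at most $k$.
\item If $f:\subseteq X\to Y$ has $k$-learnable domain, then it has $F_\sigma$-order at most $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_0,\dots,A_{k-1}$ be the pieces. For fixed $j$, the sets $A_j\cap f^{-1}[V_c]$ are pairwise disjoint and relatively $\Lambda$ in $A_j$. By the reduction property, they are the traces of pairwise disjoint $\Lambda$ sets $S_{c,j}$. Put $S_c=\bigcup_{j<k}S_{c,j}$. By the pigeonhole principle, no point lies in all $k+1$ of these sets.
\end{proof}

\subsection{Flags of Discontinuities}

Fix $f:\subseteq\nn^\nn\to\nn^\nn$ with domain $D$.

\begin{definition}
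The \emph{flag rank} $r(A)\leq\omega$ of $A\subseteq D$ is defined as follows. Always $r(A)\geq0$. We have $r(A)\geq j+1$ if there are $x\in A$ and $\tau\subset f(x)$ such that
\[r\bigl(A\cap[\sigma]\setminus f^{-1}[\tau]\bigr)\geq j\quad\text{for every }\sigma\subset x.\]
\end{definition}

\begin{remark}
Unwinding the definition, $r(D)>k$ says that there are points $x_s\in D$, $s\in\nn^{\leq k}$, such that the points above $s\fr n$ converge to $x_s$ as $n\to\infty$, while their values stay away from $f(x_s)$. After compactifying the range and passing to subsequences, this is Ziegler's \emph{witness of $k$-discontinuity}. The implication (1)$\Rightarrow$(2) below is due to him \cite[Lemma 16 of the arXiv version]{Zie}.
\end{remark}

\begin{theorem}\label{thm:advice}
The following are equivalent.
\begin{enumerate}
\item $f$ is a union of $k$ continuous functions; that is, $f$ is $(k,1)$-computable relative to some oracle.
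\item $r(D)\leq k$.
\item The function $x\mapsto(x,f(x))$ has open order at most $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) follows from Proposition \ref{prop:easy}.

\medskip
(3)$\Rightarrow$(2): We prove the following by induction on $j$. Suppose that $r(A)>j$ and that the graph of $f\res A$ lies in an open set $G$. Then there are pairwise disjoint open sets $V_0,\dots,V_j\subseteq G$ such that any open sets $S_c\supseteq\{x\in A:(x,f(x))\in V_c\}$ have a common point in $A$.

For $j=0$, take $V_0=G$. Now let $x,\tau$ witness $r(A)>j+1$, and put $A'=A\setminus f^{-1}[\tau]$. Arbitrarily close to $x$ there are points witnessing $r(A')>j$, and these differ from $x$. So there are pairwise disjoint cylinders $[\sigma_n]\subseteq[x\res n]$ with $r(A'\cap[\sigma_n])>j$. Apply the induction hypothesis to $A'\cap[\sigma_n]$ and $G\cap([\sigma_n]\times(\nn^\nn\setminus[\tau]))$, obtaining sets $V^n_c$. Put $V_c=\bigcup_nV^n_c$ for $c\leq j$, and $V_{j+1}=G\cap(\nn^\nn\times[\tau])$. Then $S_{j+1}$ contains $x$, so it includes some $[\sigma_n]$. The sets $S_0,\dots,S_j$ have a common point in $A'\cap[\sigma_n]$.

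\medskip
(2)$\Rightarrow$(1): Put $R_\sigma(V)=r(D\cap[\sigma]\setminus f^{-1}[V])$. This number does not increase when $\sigma$ or $V$ grows. By the definition of $r$, if $\sigma\subset x\in D$, $f(x)\notin V$ and $\tau\subset f(x)$, then
\begin{equation}\label{eq:drop}
R_{\sigma'}(V\cup[\tau])<R_\sigma(V)\quad\text{for all sufficiently long }\sigma'\subset x.
\end{equation}
For a finite set $J$ of strings, put $[J]=\bigcup_{\rho\in J}[\rho]$ and
\[\mu_\sigma(V,J)=\max_{J'\subseteq J}\bigl(R_\sigma(V\cup[J'])+|J'|\bigr).\]
For $\tau\notin J$ we have
\begin{equation}\label{eq:mu}
\mu_\sigma(V,J\cup\{\tau\})=\max\{\mu_\sigma(V,J),\ 1+\mu_\sigma(V\cup[\tau],J)\}.
\end{equation}
Write the family of finite unions of cylinders as an increasing union of finite families $\mathcal V_n$, with $\emptyset\in\mathcal V_0$. Let $(\tau_s)_{s\geq1}$ list every nonempty string infinitely often.

We define finite trees $T_\sigma$, starting from $T_{\langle\rangle}=\{\langle\rangle\}$. For $|\sigma|\geq1$, let $T=T_{\sigma^-}$ and $\tau=\tau_{|\sigma|}$. We put $T_\sigma=T\cup\{\tau\}$ if $\tau\notin T$, $\tau^-\in T$, and
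\begin{equation}\label{eq:rule}
\mu_\sigma(V,J\cup\{\tau\})\leq\mu_\sigma(V,J)
\end{equation}
for every $V\in\mathcal V_{|\tau|}$ and every set $J$ of leaves of $T$ such that $V$, $[\tau]$ and $[J]$ are pairwise disjoint. Otherwise $T_\sigma=T$.

Let $L_\sigma$ be the set of leaves of $T_\sigma$. Taking $V=\emptyset$ in \eqref{eq:rule}, we see by induction that $\mu_\sigma(\emptyset,L_\sigma)\leq k$. Hence $|L_\sigma|\leq k$. Index the leaves by numbers below $k$: a leaf keeps its index when it is extended, and an additional leaf receives an unused index. Let $h_i(\sigma)$ be the leaf with index $i$, or the empty string if there is none. Each $h_i$ is monotone, and so defines a partial continuous function.

Fix $x\in D$. It suffices to show that every initial segment of $f(x)$ enters some $T_{x\res s}$, since then $f(x)=\bigcup_sh_i(x\res s)$ for some $i$. The number of leaves is eventually constant. Let $P$ be the set of indices of the leaves which eventually stop growing. For a set $J$ of indices in use, write $\mu_s(V,J)$ for the value at $x\res s$ of the corresponding set of leaves.

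\begin{claim}
Let $V$ be a finite union of cylinders which is eventually disjoint from the cylinders of the leaves in $J$. Then $\mu_s(V,J)=\mu_s(V,J\cap P)$ for all large $s$.
\end{claim}

At late stages, every string $\tau$ that is added extends a leaf and satisfies $V\in\mathcal V_{|\tau|}$. If the leaf $j\in J$ is extended at such a stage $s$, then \eqref{eq:rule} gives
\[\mu_s(V,J)=\mu_s(V,J\setminus\{j\})\leq\mu_{s-1}(V,J).\]
At the other stages, $\mu_s(V,J)$ does not increase either. So it is eventually constant, and the same holds for $J\setminus\{j\}$. If $j\notin P$, the two values agree infinitely often, and hence eventually. Removing the indices in $J\setminus P$ one at a time proves the claim.

Now suppose that $\tau$ is the shortest initial segment of $f(x)$ which never enters. There are finitely many pairs $(V,J)$ to be tested for $\tau$. Disjointness persists as leaves grow, so the set of these pairs is eventually constant. Fix one of them. For $J'\subseteq J\cap P$, the set $V\cup[J']$ is eventually fixed and does not contain $f(x)$. By \eqref{eq:drop}, for all large $s$,
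\[1+\mu_s(V\cup[\tau],J\cap P)\leq\mu_s(V,J\cap P).\]
By the claim, we may replace $J\cap P$ by $J$ on both sides. By \eqref{eq:mu}, the test \eqref{eq:rule} then succeeds at all late stages. So $\tau$ enters, a contradiction.
\end{proof}

\begin{cor}
Relative to a suitable oracle, $f$ is $(1,\beta|k)$-computable if and only if it is $(1,\beta)$-computable relative to some oracle and $r(D)\leq k$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:advice} and the relativization of Theorem \ref{thm:errors}.
\end{proof}

\section{A Jayne--Rogers Theorem for Teams}

\begin{theorem}\label{thm:teams}
Let $X$ be Polish, let $Y$ be separable metrizable, and let $f:\subseteq X\to Y$ have analytic graph. If $f$ has $F_\sigma$-order at most $k$, then $\dom(f)$ is $\theta(k)$-learnable.
\end{theorem}

If the conclusion fails, we find a flag with more than $\theta(k)$ levels. The way in which its values converge is recorded by a finite forest. A combinatorial lemma provides $k+1$ suitable levels, and we use these to defeat the separation of generic $F_\sigma$ sets.

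\subsection{Ordered Forests}

\begin{definition}
An \emph{ordered forest} is a relation $\prec$ on $\{0,\dots,m-1\}$, included in $<$, such that
\[j<j'\prec u\quad\Longrightarrow\quad(j\prec j'\iff j\prec u).\]
Let $I$ be a set of nodes. A node $i\in I$ is \emph{safe in $I$} if every $u\in I$ with $i\prec u$ satisfies $i'\preceq u$, where $i'$ is the next element of $I$ in the order $<$.
\end{definition}

Thus $\prec$ is transitive, and the predecessors of a node form a chain. Every $\prec$-maximal element of $I$ is safe. An \emph{edge} is a pair $(j,u)$ in which $u$ is a child (an immediate $\prec$-successor) of $j$. For a set $U$ of nodes, let $\widehat U$ be its downward closure under $\prec$, and let $\ell(U)$ be the number of its $\prec$-maximal elements. We have
\begin{equation}\label{eq:leaves}
\ell(U)=\#\{\text{roots in }\widehat U\}+\sum_{j\in\widehat U}\max\bigl\{0,\ \#\{\text{children of $j$ in }\widehat U\}-1\bigr\}.
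\end{equation}
An edge $(j,u)$ is \emph{$U$-good} unless both $u$ and another child of $j$ lie in $\widehat U$.

\begin{lemma}\label{lem:gain}
Let $I$ consist of $U$ and the endpoints of $p$ distinct $U$-good edges $(j,u)$, in each of which $u$ is the next element of $I$ after $j$. Then $I$ has at least $\ell(U)+p$ safe elements.
\end{lemma}

\begin{proof}
The $p$ nodes $j$ are distinct, and none is maximal in $I$. Suppose that $p'$ of them are unsafe. Such a node has at least two children in $\widehat I$, one of which is $u$. By goodness, it has a child in $\widehat I\setminus\widehat U$. So its term in \eqref{eq:leaves} is larger for $I$ than for $U$. Hence $\ell(I)\geq\ell(U)+p'$, and $I$ has at least $\ell(I)+p-p'$ safe elements.
\end{proof}

\begin{lemma}\label{lem:forest}
If no subset of an ordered forest with $m$ nodes has more than $k$ safe elements, then $m\leq\theta(k)$.
\end{lemma}

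\begin{proof}
The \emph{height} of a node is the size of a longest chain starting at it. Suppose that there are $n_h>0$ nodes of height $h$. Take all of them, together with a chain of $h-1$ nodes above the $<$-greatest one. Every element of this set is safe. Hence $n_h\leq k-h+1$, and $m\leq k(k+1)/2$.

For the other bound, we cut the nodes into intervals $J_1,\dots,J_n$, working from right to left, and we \emph{select} some of the indices. Let $U_i$ be the union of the selected intervals among $J_1,\dots,J_i$, with $U_0=\emptyset$. Let $J_i$ be the longest final interval of the remaining nodes which contains no $U_{i-1}$-good edge. Select $i$ if no nodes remain afterwards (so $i=n$), or if $\ell(J_i)>\ell(J_{i'})$ for all $i'<i$.

For each $i<n$, there is a $U_{i-1}$-good edge $\varepsilon_i$ from $\max J_{i+1}$ into $J_i$. Let $R$ be any set of selected indices, and put $U=\bigcup_{i\in R}J_i$. If $i\notin R$, then all elements of $U$ to the right of $\max J_{i+1}$ lie in $U_{i-1}$, so $\varepsilon_i$ is $U$-good. The edges $\varepsilon_i$ with $i\notin R$ satisfy the hypothesis of Lemma \ref{lem:gain}. Therefore
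\begin{equation}\label{eq:count}
\ell\Bigl(\bigcup_{i\in R}J_i\Bigr)+\#\{i:1\leq i<n,\ i\notin R\}\leq k.
\end{equation}

Put $q=k-n+2$, and let $e$ be the number of selected indices below $n$. Applying \eqref{eq:count} to singletons gives $\ell(J_n)\leq q-1$, and $\ell(J_i)\leq q$ for selected $i<n$. The latter bound then holds for all $i<n$. The $e$ selected values are distinct, so
\[\sum_{i\leq n}\ell(J_i)\leq(n-1)q-(e-1)+(q-1)=nq-e.\]
Applying \eqref{eq:count} to all selected indices gives $\ell(U_n)\leq q+e-1$.

A node which is not maximal in its interval $J_i$ has a child in $J_i$. This edge is not $U_{i-1}$-good, so the node has two children in $\widehat U_n$. By \eqref{eq:leaves}, there are at most $\ell(U_n)-1\leq q+e-2$ such nodes. Altogether, $m\leq(n+1)q-2$. Since $(n+1)+q=k+3$, we obtain $m\leq\lfloor(k+3)^2/4\rfloor-2$.
\end{proof}

\subsection{Flags for Teams}

From now on, let $f$ be as in Theorem \ref{thm:teams}, and put $D=\dom(f)$. We regard $Y$ as a subspace of the Hilbert cube $H$.

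Note that a set $A$ is $n$-learnable whenever it is covered by closed sets $F_0,F_1,\dots$ with each $A\cap F_l$ being $n$-learnable. Indeed, the decompositions can be pasted together along the disjoint $F_\sigma$ sets $F_l\setminus\bigcup_{l'<l}F_{l'}$.

For a closed set $K\subseteq X\times H$, put
\[N_K=\{x\in D:(x,z)\in K\text{ for some }z\neq f(x)\}.\]

\begin{lemma}\label{lem:flag}
Let $\mathcal K$ be a countable family of closed subsets of $X\times H$. If $A\subseteq D$ is not $m$-learnable, then there are points $x_s\in A$, $s\in\nn^{\leq m}$, with the following property. If $|s|<m$ and $(x_s,f(x_s))\in K\in\mathcal K$, then for all but finitely many $n$ we have $x_{s'}\in N_K$ for every $s'\supseteq s\fr n$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal K$ contains $X\times H$ and is closed under finite intersections. The case $m=0$ is trivial. Suppose that $A$ is not $(m+1)$-learnable.

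For $K\in\mathcal K$, the projection $F$ of $K$ to $X$ is closed, since $H$ is compact. On $D\cap F\setminus N_K$ the graph of $f$ coincides with $K$, so $f$ is continuous there. Hence, if $A\cap N_K$ is $m$-learnable, then $A\cap F$ is $(m+1)$-learnable. Such sets $F$ cannot cover $A$. So there is $x\in A$ such that $A\cap N_K$ is not $m$-learnable for any $K\in\mathcal K$ containing $(x,f(x))$.

Choose a decreasing sequence $K_n$ of these sets which is eventually included in each of them. Put $x_{\langle\rangle}=x$. Above $\langle n\rangle$, place the points given by the induction hypothesis for $A\cap N_{K_n}$.
\end{proof}

\subsection{Generic $F_\sigma$ Sets}

We first check that the hypothesis survives forcing. The kernel argument in the proof is the one behind Solecki's covering theorem \cite{Sol}.

\begin{lemma}\label{lem:abs}
If $f$ has $F_\sigma$-order at most $k$, then this remains true in every forcing extension, where $f$ is reinterpreted by a fixed analytic code for its graph.
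\end{lemma}

\begin{proof}
Call subsets $A_0,\dots,A_{j-1}$ of a set $E\subseteq X$ \emph{separable over $E$} if they can be enlarged to $F_\sigma$ sets $S_i$ with $E\cap\bigcap_{i<j}S_i=\emptyset$. We show by induction on $j$ that, for analytic sets, nonseparability is a $\Sigma^1_1$ property of the codes. For $j=0$ it says that $E\neq\emptyset$.

Let $j\geq1$. Let $\mathcal F_i$ be the family of closed sets $F$ such that $(A_l\cap F)_{l\neq i}$ is separable over $E\cap F$. This family is closed under taking closed subsets. We claim that $(A_i)_{i<j}$ is separable if and only if each $A_i$ is covered by countably many members of $\mathcal F_i$.

In one direction, use the closed pieces of $S_i$. In the other, list all members of the $j$ covers as $F_0,F_1,\dots$. The whole family is separable over each $E\cap F_n$, say by sets $S^n_l$, where we take $X$ for the omitted index. Then put $S_l=\bigcup_n\bigl(S^n_l\cap F_n\setminus\bigcup_{n'<n}F_{n'}\bigr)$. This proves the claim.

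Write $A_i$ as the projection of a closed set $C\subseteq X\times\nn^\nn$. Then $A_i$ has no countable cover from $\mathcal F_i$ if and only if the following holds:
\begin{quote}
There is a sequence $(a_n,b_n)$ in $C$ such that, for each basic open set $O$ containing one of its terms, the closure of $\{a_n:(a_n,b_n)\in O\}$ is not in $\mathcal F_i$.
\end{quote}
For necessity, remove from $C$ every basic open piece whose projection has a countable cover, and take a dense sequence in the nonempty remainder. For sufficiency, apply the Baire category theorem to the closure of the sequence. Codes for the closures are Borel in the sequence. So the displayed condition is $\Sigma^1_1$ by the induction hypothesis.

Consequently, the statement that all pairwise disjoint $F_\sigma$ sets $V_0,\dots,V_k\subseteq H$ have preimages separable over $D$ is $\Pi^1_2$ in the code. All the equivalences above are theorems of ZFC, so Shoenfield's absoluteness theorem applies.
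\end{proof}

A \emph{coloring} is a tuple $(O_0,\dots,O_k)$ of finite unions of basic open subsets of $H$, with pairwise disjoint closures. The points of $O_c$ have \emph{color} $c$.

A \emph{condition} is a pair $(\pi,B)$. Here $\pi$ is a nonempty finite sequence of colorings, whose last entry is called the \emph{current} coloring, and $B\subseteq H$ is a finite set of points which all have a current color. A condition $(\pi',B')$ \emph{extends} $(\pi,B)$ if $\pi'\supseteq\pi$, $B'\supseteq B$, and every new coloring gives the points of $B$ their current colors in $(\pi,B)$.

\begin{remark}
This is a variant of Kumabe--Slaman forcing, and the compactness argument in Lemma \ref{lem:closed} goes back to that method (see Shore--Slaman \cite{SS}). The resulting join theorem was applied to decomposition problems by Kihara \cite{Kih} and by Gregoriades--Kihara--Ng \cite{GKN}.
\end{remark}

A generic filter yields an infinite sequence of colorings $(O^t_0,\dots,O^t_k)$. Put $V_c=\bigcup_{t_0}\bigcap_{t\geq t_0}\overline{O^t_c}$. These are pairwise disjoint $F_\sigma$ sets. If $b\in B$ has current color $c$, then $(\pi,B)$ forces $b\in V_c$.

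Assume that $f$ has $F_\sigma$-order at most $k$. By Lemma \ref{lem:abs}, there are names $\dot F_{c,n}$ for closed subsets of $X$ such that the sets $\bigcup_n\dot F_{c,n}$ are forced to separate the preimages of the $V_c$. Thus, for each $x\in D$ in the ground model:
\begin{enumerate}
\item[(a)] If $f(x)\in B$ has current color $c$, then some extension of $(\pi,B)$ forces $x\in\dot F_{c,n}$ for some $n$.
\item[(b)] For no $n_0,\dots,n_k$ does a condition force $x\in\bigcap_{c\leq k}\dot F_{c,n_c}$.
\end{enumerate}

\begin{lemma}\label{lem:closed}
Fix $\pi$, a finite set $E$ of pairs $(c,n)$, and closures $Q_0,\dots,Q_r$ of basic open sets, each included in a single color of the current coloring of $\pi$. Let $K$ be the set of $(x,z_0)\in X\times Q_0$ such that, for some $z_1\in Q_1,\dots,z_r\in Q_r$, the condition $(\pi,\{z_0,\dots,z_r\})$ forces $x\in\bigcap_{(c,n)\in E}\dot F_{c,n}$. Then $K$ is closed.
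\end{lemma}

\begin{proof}
By compactness, it suffices to show that the forcing relation is closed in $(x,z_0,\dots,z_r)$. Suppose that it fails at such a tuple. Then some extension $(\pi',B')$ forces $O\cap\dot F_{c,n}=\emptyset$, for some $(c,n)\in E$ and some basic neighborhood $O$ of $x$. If each $z'_l\in Q_l$ is close enough to $z_l$, then it has the same color as $z_l$ in each of the finitely many new colorings. In that case $(\pi',B'\cup\{z'_0,\dots,z'_r\})$ extends both $(\pi',B')$ and $(\pi,\{z'_0,\dots,z'_r\})$. So the forcing relation fails at $(x',z'_0,\dots,z'_r)$ for every $x'\in O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:teams}]
Put $m=\theta(k)$, and suppose that $D$ is not $m$-learnable. Apply Lemma \ref{lem:flag} to the countable family of all the sets $K$ in Lemma \ref{lem:closed}. Write $y_s=f(x_s)$.

\medskip
\noindent\emph{The forest.}
Fix a nonprincipal ultrafilter $\mathcal U$ on $\nn$. For strings of a given length, ``almost all'' refers to the iterated $\mathcal U$-quantifier. For $|s|\leq u\leq m$, define $y^u_s\in H$ by
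\[y_s^{|s|}=y_s,\qquad y^u_s=\lim_{n\to\mathcal U}y^u_{s\fr n}\quad(|s|<u).\]
For $j<u\leq m$, put $j\prec u$ if $y^u_s=y_s$ for almost all $s\in\nn^j$.

Call $s$ \emph{typical} if two things hold. First, $y^u_s=y_s$ is equivalent to $|s|\prec u$ for every $u>|s|$. Second, if $|s|<m$, then almost every $s\fr n$ is typical. By downward induction, almost all strings of each length are typical. Taking limits, we obtain
\begin{equation}\label{eq:typ}
y^j_s=y^u_s\quad\text{whenever $s$ is typical and }|s|\leq j\preceq u.
\end{equation}
It follows that $\prec$ is an ordered forest. It has $m+1$ nodes, so by Lemma \ref{lem:forest} some set $I$ has more than $k$ safe elements. Deleting the least element of $I$ does not affect the safety of the others. So we may assume that $I$ has exactly $k+1$ safe elements.

\medskip
\noindent\emph{The induction.}
For a typical $s$ of length $i\in I$, put $L_s=\{y^u_s:u\in I,\ u\geq i\}$. For each point of $L_s$, the greatest $u$ representing it is $\prec$-maximal in $I$, by \eqref{eq:typ}. Hence $|L_s|$ is at most the number of safe elements $\geq i$.

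We go through the elements $i$ of $I$ in increasing order. On reaching $i$, we have a typical $s$ of length $i$, a condition $(\pi,B)$, a set $C$ of colors, and numbers $n_c$ for $c\in C$, such that:
\begin{enumerate}
\item[(i)] $|C|$ is the number of safe elements below $i$.
\item[(ii)] $(\pi,B)$ forces $x_s\in\dot F_{c,n_c}$ for all $c\in C$.
\item[(iii)] The points of $B\cap L_s$ have distinct current colors, none of which is in $C$.
\end{enumerate}
At the start, take any typical $s$ of length $\min I$, and $B=C=\emptyset$.

By (i), we have $|L_s|\leq k+1-|C|$. By (iii), we can therefore append a coloring which preserves the colors on $B$ and gives all points of $L_s$ distinct colors outside $C$. Do this, and add $L_s$ to $B$.

If $i$ is safe, let $c$ be the color of $y_s$. By (a), extend the condition to force $x_s\in\dot F_{c,n_c}$ for some $n_c$, and add $c$ to $C$. The colors on $L_s$ do not change. If $i=\max I$, then $i$ is safe and $C$ now contains all $k+1$ colors, which contradicts (b).

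Otherwise, let $i'$ be the next element of $I$, and denote the present condition again by $(\pi,B)$. List $B$ without repetitions as $b_0=y_s,b_1,\dots,b_r$. Choose pairwise disjoint neighborhoods $Q_l$ of the $b_l$ as in Lemma \ref{lem:closed}. Let $K$ be the corresponding set for $E=\{(c,n_c):c\in C\}$. Then $(x_s,y_s)\in K$. Almost every $s'\supseteq s$ of length $i'$ has the following properties:
\begin{itemize}
\item $s'$ is typical and $x_{s'}\in N_K$;
\item if $u\in I$, $u\geq i'$ and $y^u_s=b_l$, then $y^u_{s'}\in Q_l$.
\end{itemize}
Fix such an $s'$. Since $x_{s'}\in N_K$, there are $z_l\in Q_l$ with $z_0\neq y_{s'}$ such that $(\pi,\{z_0,\dots,z_r\})$ satisfies (ii) for $s'$. This is our new condition. It need not extend the old one.

It remains to check (iii). Suppose that $z_l=y^u_{s'}\in L_{s'}$. Then $b_l=y^u_s\in L_s$, and $z_l$ has the color of $b_l$. So these colors are distinct, and they avoid the old set $C$. If $i$ is safe, then the color of $b_0$ was added to $C$, and we must exclude $l=0$. But $l=0$ means $y^u_s=y_s$, so $i\prec u$. By safety, $i'\preceq u$. By \eqref{eq:typ}, $z_0=y^u_{s'}=y_{s'}$, contrary to the choice of $z_0$. This completes the induction, and the proof.
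\end{proof}

\begin{cor}
A partial function on $\nn^\nn$ with analytic graph is learnable by a finite team, relative to some oracle, if and only if it has finite $F_\sigma$-order.
\end{cor}

\begin{proof}
By Proposition \ref{prop:easy} and Theorem \ref{thm:teams}.
\end{proof}

\section{Optimality of the Team Size}

\begin{theorem}\label{thm:lower}
For every $k$, there is a Borel function $f$ on a compact subset of $\nn^\nn$, with values in $\nn^\nn$, which has $F_\sigma$-order at most $k$ and whose domain is not $(\theta(k)-1)$-learnable.
\end{theorem}

\subsection{Functions Defined by Words}

Let $w_0\dots w_{m-1}$ be a word, whose positions we call \emph{levels}. If the letter $w_j$ occurs again after $j$, let $j^+$ be its next occurrence. Suppose that each such $j$ is assigned a letter $j^*$ which does not occur at any level $\leq j^+$, and that $j\mapsto j^*$ is injective. The letter $j^*$ need not occur in the word at all.

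We say that $j^*$ is \emph{born} at $j^+$ and has \emph{parent} $w_j$. All other letters of the word are born at $0$ and have no parent. Let $\Sigma_t$ be the set of letters born at levels $\leq t$. Then $w_t\in\Sigma_t$, and a parent is born strictly before its child. Let $a|t$ be the nearest ancestor of $a$ in $\Sigma_t$, possibly $a$ itself. Define $\delta_{j,j'}:\Sigma_j\to\Sigma_{j'}$ by
\[\delta_{j,j'}(a)=\begin{cases}j^*&\text{if }j'=j^+\text{ and }a=w_j,\\ a|j'&\text{otherwise.}\end{cases}\]
If $j,j'\geq t$, then $\delta_{j,j'}(a)|t=a|t$.

Let $X=\{0,\dots,m-1\}^\nn$. A \emph{run} on $x\in X$ is a sequence $y$ with
\[y(p)\in\Sigma_{x(p)},\qquad y(p)=\delta_{x(p+1),x(p)}(y(p+1))\quad\text{for all }p.\]
Each term of a run determines the earlier ones. Moreover,
\begin{equation}\label{eq:stable}
y(p)|t=y(p')|t\quad\text{if $x\geq t$ on the interval }[p,p'].
\end{equation}
Put $\lambda(x)=\liminf_px(p)$. By \eqref{eq:stable}, there is a unique run with $y(p)=w_{\lambda(x)}$ for all large $p$ such that $x(p)=\lambda(x)$. Let $f(x)$ be this run. The function $f$ is continuous on each of the Borel sets $\{x:\lambda(x)=t\text{ and }(\forall p\geq N)\ x(p)\geq t\}$, so it is Borel.

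\begin{prop}\label{prop:hard}
$X$ is not $(m-1)$-learnable.
\end{prop}

\begin{proof}
Put $X_{\sigma,t}=\{x\in X\cap[\sigma]:(\forall p\geq|\sigma|)\ x(p)\geq t\}$, where $\sigma$ is a string of levels. We show by downward induction on $t$ that $X_{\sigma,t}$ is not $(m-t-1)$-learnable. This is clear for $t=m-1$.

Let $t<m-1$, and suppose that $X_{\sigma,t}$ is a union of $n$ sets on which $f$ is piecewise continuous. The set $P=\{x:\lambda(x)=t\}$ is comeager in $X_{\sigma,t}$. By the Baire category theorem, there are one of the $n$ sets $A$, a closed set $F$ with $f\res(A\cap F)$ continuous, and a basic open piece $X_{\sigma',t}$ of $X_{\sigma,t}$ in which $A\cap F\cap P$ is dense. In particular, $X_{\sigma',t}\subseteq F$. It suffices to show that $A$ misses $X_{\sigma',t+1}$, since then the induction hypothesis gives $n-1\geq m-t-1$.

Let $x\in X_{\sigma',t+1}$, and put $u=\lambda(x)>t$. Fix $p\geq|\sigma'|$ such that $x(p)=u$ and $x\geq u$ from $p$ on. Then $f(x)(p)=w_u$. Given $p'>p$ with $x(p')=u$, extend $x\res(p'+1)$ by $\langle t^+,t\rangle$ if $w_t=w_u$ and $t^+<u$, and by $\langle t\rangle$ otherwise.

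Let $x'\in X_{\sigma',t}\cap A\cap F\cap P$ extend the resulting string. By \eqref{eq:stable}, the run $f(x')$ has the value $w_t$ at the last position of this string. Therefore $f(x')(p')$ is $w_t$ if $w_t\neq w_u$, and is $t^*$ if $w_t=w_u$. In both cases it differs from $w_u$. By \eqref{eq:stable} again, $f(x')(p)=f(x')(p')\neq f(x)(p)$. As $p'$ grows, these points $x'$ converge to $x$. Hence $x\notin A$.
\end{proof}

\subsection{Routes}

A \emph{route} $\rho$ is a sequence of levels $j_0<\dots<j_r$ in which some of the steps $(j_i,j_{i+1})$ with $j_{i+1}=j_i^+$ are \emph{marked}. Its \emph{top} is $j_r$. The \emph{letter of $j_i$ in $\rho$} is obtained from $w_{j_i}$ by applying, in order, the maps $\delta$ of the marked steps above $j_i$. Let $S(\rho)$ be the set of the letters of $j_0,\dots,j_r$ in $\rho$.

\begin{prop}\label{prop:order}
If $|S(\rho)|\leq k$ for every route $\rho$, then $f$ has $F_\sigma$-order at most $k$.
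\end{prop}

\begin{proof}
Let $\rho$ have top $j$, and let $j'$ be a level. Define $\rho^{j'}$ by deleting the levels above $j'$, and then adding $j'$ if it is absent. The new step is marked exactly when $j'=j^+$. For every level which is kept, its letter in $\rho^{j'}$ is the image under $\delta_{j,j'}$ of its letter in $\rho$. This is immediate if $j'\geq j$. If $j'<j$, it holds because the deleted steps only replace letters by children born after $j'$.

Let $\Omega$ be the compact set of pairs $(x,(\rho_p)_{p\in\nn})$ such that $\rho_p$ has top $x(p)$ and $\rho_p=(\rho_{p+1})^{x(p)}$ for all $p$. By compactness, the fiber of $\Omega$ over each $x$ is nonempty. Suppose that $x\geq\lambda(x)$ from $N$ on. Going backwards from the positions at which $x$ equals $\lambda(x)$, we see that $f(x)(p)$ is the letter of $\lambda(x)$ in $\rho_p$ for all $p\geq N$. This holds at every point of the fiber over $x$.

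Let $V_0,\dots,V_k$ be pairwise disjoint $F_\sigma$ sets, each written as a countable union of closed pieces. For a piece $W$ of $V_c$ and $N\in\nn$, consider the set of points of $\Omega$ for which some run $y\in W$ on $x$ satisfies $y(p)\in S(\rho_p)$ for all $p\geq N$. This set is closed, and we give it the color $c$. List all these sets as $Z_0,Z_1,\dots$. They have two properties.
\begin{itemize}
\item If $f(x)\in V_c$, then some $Z_n$ of color $c$ includes the whole fiber over $x$.
\item No point of $\Omega$ lies in sets of all $k+1$ colors. Indeed, distinct runs on $x$ differ at all large positions, whereas $|S(\rho_p)|\leq k$.
\end{itemize}

We finish with the greedy argument of the low basis theorem \cite{JS}. Say, by recursion on $n$, that $x$ \emph{accepts} $n$ if $Z_n$ and the sets previously accepted by $x$ have a common point over $x$. The set of $x$ which accept $n$ is a Boolean combination of closed sets, and so is $F_\sigma$. Let $S_c$ be the set of $x$ which accept some $Z_n$ of color $c$. By the first property, $S_c\supseteq f^{-1}[V_c]$. By the second, $S_0\cap\dots\cap S_k=\emptyset$.
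\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $k=1$, any constant function on a nonempty compact set will do. For $k=2,3$, put $q=k$. For $k\geq4$, put $q=\lceil(k+3)/2\rceil\geq4$. In all cases put $n=k+2-q\geq2$.

The word consists of a prefix and a main part. The positions of the main part are labeled $1,\dots,nq-1$, and position $j$ carries the letter $j\bmod q$. The prefix consists of $q-2$ copies of the letter $1$, followed by one copy of the letter $3$ if $q\geq4$. The length of the word is $3$ for $k=2$, is $6$ for $k=3$, and is $(n+1)q-2$ for $k\geq4$. So it equals $\theta(k)$.

The letters $j^*$ are assigned as follows.
\begin{itemize}
\item Each main position with a next occurrence receives its own \emph{fresh} letter, outside $\{0,\dots,q-1\}$.
\item If $q\geq3$, the last $1$ of the prefix receives $2$. The other $q-3$ copies receive $3,\dots,q-1$.
\item If $q\geq4$, the $3$ of the prefix receives $0$.
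\end{itemize}
In each case, $j^*$ does not occur at or before $j^+$. By Propositions \ref{prop:hard} and \ref{prop:order}, it remains to show that $|S(\rho)|\leq k=q+n-2$ for every route $\rho$.

Every fresh letter in $S(\rho)$ comes from its own marked step $(j,j+q)$ in the main part. There are at most $n-1$ such steps. If there are at most $n-2$, we are done. Otherwise, let them start at $j_1<\dots<j_{n-1}$. Then
\[j_1+(i-1)q\leq j_i\leq iq-1\qquad(1\leq i\leq n-1).\]
It suffices to find a letter below $q$ which is missing from $S(\rho)$.

The $i$-th of these steps jumps over the position $iq$. So $\rho$ visits no occurrence of $0$. If $0\notin S(\rho)$, we are done. If $0\in S(\rho)$, then $\rho$ contains the marked step from the $3$ of the prefix to the main position $3$. This step jumps over the main positions $1$ and $2$, so $j_1\geq3$. Then the $i$-th step also jumps over $iq+2$. Hence $\rho$ visits no occurrence of $2$. The only step which produces $2$ ends at the main position $1$, which $\rho$ does not visit. Therefore $2\notin S(\rho)$.
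\end{proof}

\end{document}
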